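\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{times}

\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Raise}{\mathsf{Raise}}
\newcommand{\Distr}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}

\title{A Fully Polynomial Approximation Scheme for \\
Concurrent Games with Deadlines and Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent games on graphs whose transitions carry positive costs.
Player~1 must reach a target before the total cost exceeds a budget, and
player~2 must keep the play safe until it does.
With unit costs the budget is a deadline, and the value of the game is an
iterate of value iteration.
Costs and budget are written in binary.
We give an algorithm that computes a lower and an upper bound on the value
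$v$, at distance at most $\vare\cdot\min\{v,1-v\}+\tau$, together with
strategies that guarantee the two bounds.
Its running time is polynomial in the size of the input, in $1/\vare$, and in
$\log(1/\tau)$.
The budget is not relaxed.

Exact solution is EXPTIME-complete already for Markov decision processes, and
the standard algorithms take one step per unit of budget.
Our result yields fully polynomial approximation schemes for cost-bounded
reachability, for finite-horizon stochastic games with a binary horizon, and
for time-bounded reachability in continuous time.
The dependence on $1/\vare$ cannot be made logarithmic: with the error written
in binary, approximation is EXPTIME-complete, and it is PSPACE-complete for
deadlines.
\end{abstract}

\section{Introduction}

A concurrent game is played in rounds on a finite graph.
In each round both players pick a move without seeing the other's choice, and
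the pair of moves fixes a probability distribution for the next state.
Player~1 wants to reach a set of target states, and player~2 wants the play to
remain safe, that is, outside the target.
Specifications often bound a resource as well: a message must arrive within
a deadline, or a failure must be avoided for the duration of a mission.
Each transition then has a \emph{cost}, and player~1 wins only if the target
is reached at total cost at most a \emph{budget}~$B$.

For games without a budget, the algorithmic picture has changed considerably.
Chatterjee, de~Alfaro, and Henzinger~\cite{CdAH09} observed that the iterative
schemes for concurrent games came with no rate of convergence, and proposed to
stop them by computing bounds on the value from both sides (see
\cite{CdAH13,GKW25} for corrections and later work).
Value iteration and strategy improvement turned out to need doubly
exponentially many iterations~\cite{HIM14}.
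Approximation of the value has recently been placed in TFNP, and its exact
comparison with a threshold has been shown PosSLP-hard~\cite{AC26}.
For the \emph{discounted} games of Shapley~\cite{Sha53}, and hence for the
turn-based games of Condon~\cite{Con92}, a polynomial-time algorithm has now
been found by OpenAI~\cite{Ope26,Fea26}.

These results do not cover games with a budget.
Such a game is an unbudgeted game on pairs of a state and a remaining budget,
but there are exponentially many pairs, and the optimal move depends on both
components.
Already for Markov decision processes (MDPs), the exact cost-bounded problem
is EXPTIME-complete~\cite{HK15}, and so is the problem of finding an optimal
first move for a finite horizon given in binary~\cite{BKNPS19}.
The algorithms used in verification go through the budget one unit at a
time~\cite{UB13,HJKQ18}.
In continuous time, they take a number of steps that grows at least linearly
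with the time bound~\cite{FRSZ16}.
Fully polynomial approximation schemes are known for counting knapsack
solutions~\cite{GKM11} and for monotone stochastic dynamic
programs~\cite{HKLOS14}, but they are polynomial in the number of
\emph{stages}, and a play in a graph with cycles can have $B$ stages.

Thus the known methods are exponential in the number of bits of the budget,
unless the plays are short or the budget may be violated.
To our knowledge, no approximation scheme without these restrictions was known
for general costs, even for MDPs.

In this paper we give such a scheme for all concurrent games with positive
costs (Theorem~\ref{thm:main}).
If $v$ is the value, the algorithm returns bounds $v^-\le v\le v^+$ with
\[
  v^+-v^-\le\vare\cdot\min\{v,1-v\}+\tau,
\]
in time polynomial in the input size, $1/\vare$, and $\log(1/\tau)$.
It does so for all states and all budgets up to $B$ at once, and it provides
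strategies that guarantee the bounds.
Since $\tau$ may be exponentially small, rare failures are approximated with
small relative error, for either player.
With unit costs, the theorem says that the $B$-th iterate of value iteration
can be approximated in time polynomial in $\log B$.
The algorithm is a reduction to polynomially many discounted games.
We solve these by~\cite{Ope26}; for MDPs, linear programming is enough.

There are two obstacles.
First, as a function of the budget, the value has both slow slopes and sharp
jumps.
Rounding values destroys the slopes, and rounding costs moves the jumps
(Example~\ref{ex:naive}).
We cut the budget axis into polynomially many blocks, whose widths may be
exponentially far apart, and inside a block we round the remaining budget at
random to a coarse grid.
This causes a \emph{horizontal} error, an error in the budget, which is a
small fraction of the width of the block.
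Second, a horizontal error made in a wide block can be fatal in a narrow block
visited later, and the blocks are too many to pay for the error in each.
We show that player~1 needs to pay only when the play enters a block wider
than all those seen before.
There she sets aside a reserve of budget that covers all future errors in
blocks of at most that width.
The reserve costs little value, because a wide block is used only where the
value is nearly constant, and it is set aside $O(\log B)$ times.

Two of the ingredients are classical.
Random rounding to a grid is the Markov chain approximation method~\cite{KD01}.
For unit costs it replaces the deadline by an Erlang-like random time, as
in~\cite{Car98}, and it corresponds to the implicit Euler scheme for
nonexpansive operators~\cite{CL71,Vig10}.
Placing breakpoints where a monotone function grows by a factor $1+\eta$ is the
idea behind~\cite{GKM11,HKLOS14}.
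What is new is the adaptive grid for arbitrary costs and the argument that
removes the horizontal error altogether.

We also show that the result is tight in two respects.
A running time polynomial in $\log(1/\vare)$ is impossible, unconditionally,
and with two budgets no nontrivial approximation is possible unless
$\mathrm{P}=\mathrm{NP}$.
We do not settle the exact value problem for concurrent games without a
budget.
Nor do we treat negative costs, or cycles of cost zero in games that are not
turn-based.

\section{Definitions}

\paragraph{Notation.}
We write $\Distr(X)$ for the set of probability distributions on a finite
set~$X$.
Vectors are compared coordinatewise, $\vee$ is the coordinatewise maximum, and
$\|\cdot\|$ is the maximum norm.
A real function applied to a vector, or a real number added to it, acts on
each coordinate.
We let $(y)^+=\max\{y,0\}$.

\begin{definition}[Concurrent games with costs]
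A \emph{game} $G=\langle S,M,\Gamma_1,\Gamma_2,\delta,c\rangle$ has the
following parts:
\begin{itemize}
\item finite sets $S$ of states and $M$ of moves, with $n=|S|$;
\item for each player $i\in\{1,2\}$ and state $s$, a nonempty set
$\Gamma_i(s)\subseteq M$ of moves;
\item for each $s\in S$, $a_1\in\Gamma_1(s)$, and $a_2\in\Gamma_2(s)$, a
rational distribution $\delta(s,a_1,a_2)\in\Distr(S)$;
\item for all $s,t\in S$, an integer cost $c(s,t)\ge1$.
\end{itemize}
\end{definition}

\noindent
The size $|G|$ counts all numbers in binary.
Costs that depend on the moves are modeled by duplicating successor states;
zero costs are discussed in Section~\ref{sec:cons}.
The game is \emph{turn-based} if at each state some player has only one move.
It is an \emph{MDP} if this is the same player at all states.

\paragraph{Plays and strategies.}
A \emph{play} is an infinite sequence $\langle s_0,s_1,\ldots\rangle$ of states.
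A \emph{selector} of player~$i$ at $s$ is an element of $\Distr(\Gamma_i(s))$.
A \emph{strategy} assigns to each finite nonempty sequence of states a selector
at its last state.
An initial state $s$ and strategies $\pi_1,\pi_2$ define a probability measure
$\Pr_s^{\pi_1,\pi_2}$ on plays in the usual way.

\paragraph{Objectives and values.}
Fix a target set $T\subseteq S$.
For $b\in\ZZ$, let $\Reach(T,b)$ be the set of plays such that $s_k\in T$ and
$\sum_{i<k}c(s_i,s_{i+1})\le b$ for some $k\ge0$.
This is the objective of player~1.
Its complement is the safety objective of player~2.
The \emph{value} is
\[
  V_s(b)=\sup_{\pi_1}\inf_{\pi_2}\,
  {\Pr}_s^{\pi_1,\pi_2}\bigl(\Reach(T,b)\bigr).
\]
A strategy is \emph{budget-based} if its selector depends only on the current
state and on the remaining budget.

\paragraph{The $\Pre$ operator.}
For $s\in S$ and $v\in\RR^S$, let $\Pre_s(v)$ be the value of the matrix game
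with entries $\sum_t\delta(s,a_1,a_2)(t)\cdot v_t$, where player~1 maximizes.
The value and optimal selectors are computed by linear programming.
The map $\Pre_s$ is monotone and satisfies
\begin{equation}\label{eq:affine}
  \Pre_s(\alpha v+\beta)=\alpha\,\Pre_s(v)+\beta
  \qquad\text{for all }\alpha\ge0,\ \beta\in\RR.
\end{equation}
In particular, $|\Pre_s(v)-\Pre_s(v')|\le\|v-v'\|$.

\paragraph{Profiles.}
A \emph{profile} is a map $F:\ZZ\to\RR^S$, and we write $F_s(b)$ for its
entries.
Let $\chi$ be the profile with $\chi_s(b)=1$ if $s\in T$ and $b\ge0$, and
$\chi_s(b)=0$ otherwise.
A pair $(s,b)$ is \emph{live} if $s\notin T$ and $b\ge0$.
For a live pair, let
\[
  \Psi F_s(b)=\Pre_s\Bigl(\bigl(F_t(b-c(s,t))\bigr)_{t\in S}\Bigr).
\]
Costs are positive, so $\Reach(T,b)$ is decided after at most $b+1$ rounds.
By backward induction the game is determined, and $V$ is the unique profile
that equals $\Psi V$ at live pairs and $\chi$ at all other pairs.
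It is nondecreasing in~$b$.

\section{Contractions and Barriers}

We use one result from the literature.
It is due to OpenAI~\cite{Ope26}; see \cite[Theorem~4.1]{Fea26} for the
formulation in terms of contractions.

\begin{theorem}[Contractions \cite{Ope26,Fea26}]\label{thm:contr}
Let $\Theta:[0,1]^d\to[0,1]^d$ satisfy
$\|\Theta(x)-\Theta(y)\|\le\lambda\|x-y\|$ for a given rational $\lambda<1$,
and suppose that $\Theta$ can be evaluated at rational points in polynomial
time.
Given a rational $\beta>0$, a point within distance $\beta$ of the fixed point
of $\Theta$ can be computed in time polynomial in $d$ and in the binary
lengths of $\lambda$ and~$\beta$.
\end{theorem}

\paragraph{Barriers.}
Our bounds on the value will be certified by profiles that satisfy the
equation for $V$ as an inequality, up to a small error.
Fix a budget $B\ge1$.

\begin{definition}[Barriers]
A profile $F$ is a \emph{lower $\beta$-barrier} if, among the pairs $(s,b)$
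with $b\le B$, we have $F_s(b)\le\Psi F_s(b)+\beta$ at the live pairs and
$F_s(b)\le\chi_s(b)$ at the others.
It is an \emph{upper $\beta$-barrier} if we have $F_s(b)\ge\Psi F_s(b)-\beta$
and $F_s(b)\ge\chi_s(b)$, respectively.
\end{definition}

\noindent
As $\Psi$ is monotone, the maximum of two lower $\beta$-barriers is a lower
$\beta$-barrier, and the minimum of two upper $\beta$-barriers is an upper
$\beta$-barrier.

\begin{lemma}\label{lem:barrier}
Let $F$ be a lower $\beta$-barrier, and let $\tilde F$ differ from $F$ by at
most $\zeta$ in each entry.
Suppose that, at each live pair $(s,b)$, player~1 plays an optimal selector of
the matrix game that defines $\Psi\tilde F_s(b)$.
Then from every state $s$ and for every $0\le b\le B$, she achieves
$\Reach(T,b)$ with probability at least $F_s(b)-(\beta+2\zeta)(b+1)$.
Symmetrically, an upper $\beta$-barrier gives a strategy of player~2 that keeps
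the probability at most $F_s(b)+(\beta+2\zeta)(b+1)$.
\end{lemma}
\begin{proof}
We argue by induction on~$b$.
At a pair that is not live the probability is $\chi_s(b)\ge F_s(b)$.
At a live pair, the selector ensures that the expectation of $F$ at the next
pair is at least $\Psi F_s(b)-2\zeta\ge F_s(b)-\beta-2\zeta$.
The next budget is at most $b-1$, so the rest of the play loses at most
$(\beta+2\zeta)b$.
The proof for player~2 is the same.
\qed
\end{proof}

\section{Approximation for Games with Budgets}

This section presents the approximation algorithm.
It builds a nondecreasing step profile $f$ from left to right, and we shall
prove three facts about it:
\begin{enumerate}
\item the algorithm makes polynomially many iterations;
\item there is an upper barrier below $f$; and
\item there is a lower barrier above a slightly reduced copy of $f$, with no
shift in the budget.
\end{enumerate}
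We begin with the parameters and with the construction of one block.

\medskip\noindent{\bf Parameters.}
Let $\vare,\tau\in(0,1]$; we may assume that they are reciprocals of integers.
Let $m$ and $H$ be the least integers with $2^m>B$ and
$2^{-H}\le\tau/(32(B+1))$.
Put
\begin{gather*}
  \zeta=2^{-H},\qquad \eta=\frac{\vare}{4m},\qquad R=\frac{2nH}{\eta},\qquad
  N=10Rm,\\
  D=24NH,\qquad L=3ND,\qquad K=2L,\qquad \theta=\frac1{12N}.
\end{gather*}
The integers $R,N,D,L,K$ are polynomial in $n$, $\log B$, $1/\vare$, and
$\log(1/\tau)$.
Here $N$ will bound the number of blocks, $L$ is the number of grid cells in a
block, and $D$ is a safety margin measured in cells.

\medskip\noindent{\bf The reduction map.}
The algorithm is run twice, once with each of the maps
\[
  A(y)=\frac{y+\tau}{1+\eta}-\tau
  \qquad\text{and}\qquad
  A(y)=1+\tau-(1+\eta)(1+\tau-y).
\]
The first controls the error relative to $V$, and the second the error relative
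to $1-V$.
In both cases $A$ is affine and increasing, and $A(y)\le y$ on $[0,1]$.
Writing $A^r$ for the $r$-th iterate, we therefore have
$A^{r+1}(y)\le A^r(y)\le y$ on $[0,1]$.
For $r\le m$, the slope of $A^r$ is at most $(1+\eta)^m\le1+\vare/2$.

\medskip\noindent{\bf Extensions.}
Let $f\ge\chi$ be a nondecreasing profile with entries in $[0,1]$, and let
$g\ge0$ and $\Delta\ge1$ be integers.
Consider the grid points $x_i=g+i\Delta$ for $0\le i\le K$, and vectors
$v^0,\ldots,v^K\in[0,1]^S$ with $v^0=f(g)$ and $v^i\ge f(g)$.
For $z\le x_K$ define
\[
  \hat v(z)=\begin{cases}
  f(z) & \text{if } z\le g;\\
  (1-\lambda)v^k+\lambda v^{k-1} &
     \text{if } z=(1-\lambda)x_k+\lambda x_{k-1},\ k\ge1,\ 0\le\lambda<1.
  \end{cases}
\]
Thus $\hat v$ is obtained by rounding the budget at random to a neighboring
grid point.
For $i\ge1$ and $s\notin T$, let $q^i_s=\Psi\hat v_s(x_i)$.
We call $v^0,\ldots,v^K$ an \emph{extension of $f$ at $g$ with mesh $\Delta$}
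if, for all $i\ge1$ and $s\notin T$,
\begin{enumerate}
\item[(E1)] $v^i_s\ge q^i_s-\zeta$; and
\item[(E2)] if $v^i_s>f_s(g)$, then $v^i_s\le q^i_s+\zeta$.
\end{enumerate}
For $s\in T$ we have $v^i_s=f_s(g)=1$.
An extension depends on $f$ only at budgets up to~$g$.

\begin{lemma}\label{lem:ext}
Suppose that $f$ is given as a step function whose entries are multiples of
$\zeta/4$.
An extension whose entries are multiples of $\zeta/4$ can be computed in time
polynomial in $|G|$, $K$, $H$, $\log g$, $\log\Delta$, and the size of~$f$.
\end{lemma}
\begin{proof}
Assume that $v^0,\ldots,v^{i-1}$ are known, and regard $q^i$ as a function
$q(y)$ of the unknown $y=v^i$.
Define $\Theta(y)_s=\max\{f_s(g),q_s(y)\}$ for $s\notin T$, and
$\Theta(y)_s=1$ for $s\in T$.
The coefficient of $y_t$ in $\hat v_t(x_i-c(s,t))$ is
$(1-c(s,t)/\Delta)^+\le1-1/\Delta$.
Hence $q$ and $\Theta$ are monotone contractions with factor $1-1/\Delta$.
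Let $y^*$ be the fixed point of~$\Theta$.

Use Theorem~\ref{thm:contr} to approximate $y^*$ within $\zeta/4$.
Subtract $\zeta/4$, round down to multiples of $\zeta/4$, and take the maximum
with $f(g)$.
Let $v^i$ be the result; then $y^*-\frac34\zeta\le v^i\le y^*$.
For $s\notin T$ we get
$v^i_s\ge q_s(y^*)-\zeta\ge q_s(v^i)-\zeta$, which is~(E1).
If $v^i_s>f_s(g)$, then $y^*_s=q_s(y^*)$, so
$v^i_s\le q_s(y^*)\le q_s(v^i)+\zeta$, which is~(E2).
\qed
\end{proof}

\noindent{\bf Penalties.}
The rounded budget drifts away from the true one like a martingale.
We keep track of this drift with the functions
\[
  E^\sigma_i(b)=\exp\Bigl(\sigma\theta\,\frac{b-x_i}{\Delta}+\theta^2i\Bigr),
  \qquad\sigma\in\{+1,-1\},\quad0\le i\le K,
\]
which we abbreviate to $E^+_i$ and $E^-_i$.

\begin{lemma}\label{lem:pen}
For all $\sigma$, $i$, and $b$, the following assertions hold.
\begin{enumerate}
\item If $\sigma(b-x_i)\ge0$, then $E^\sigma_i(b)\ge1$.
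If $\sigma(b-x_i)\le-D\Delta$, then $E^\sigma_i(b)\le\zeta$.
\item If $x_i-c=(1-\lambda)x_k+\lambda x_{k-1}$ with $1\le k\le i$ and
$0\le\lambda\le1$, then
\[
  (1-\lambda)E^\sigma_k(b-c)+\lambda E^\sigma_{k-1}(b-c)\le E^\sigma_i(b).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from $-\theta D+\theta^2K=-2H+H=-H$ and
$e^{-H}\le\zeta$.
For the second part, $b-c-x_k=b-x_i-\lambda\Delta$ and
$b-c-x_{k-1}=b-x_i+(1-\lambda)\Delta$.
Since $k\le i$, the left side divided by the right side is at most
\[
  e^{-\sigma\theta\lambda}\bigl(1-\lambda+\lambda e^{\sigma\theta-\theta^2}\bigr)
  \le e^{-\sigma\theta\lambda}(1+\sigma\theta\lambda)\le1,
\]
where we used $e^{y-y^2}\le1+y$ for $|y|\le1/2$.
\qed
\end{proof}

\subsection{The approximation algorithm}

The next example shows why neither the values nor the costs can simply be
rounded.

\begin{example}\label{ex:naive}
Let $C$ be a large integer.
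From $s_0$ the play moves to $s_1$ at cost~$C$.
At $s_1$, player~1 has two moves.
The first costs $C$ and leads to a target state or to a losing sink, each with
probability $1/2$.
The second costs~$1$, leads to another target state with probability $1/(4C)$,
and otherwise stays at~$s_1$.
For $0\le b<C$ we have $V_{s_1}(b)=1-(1-1/(4C))^b<1/4$, while
$V_{s_1}(C)=1/2$.
Hence $V_{s_0}$ jumps by more than $1/4$ between the budgets $2C-1$ and $2C$,
and the smallest change in the costs can change the value by a constant.
On the other hand, $V_{s_1}$ gains more than $1/5$ between $0$ and $C-1$, in
steps of size at most $1/(4C)$.
If the values are rounded down to multiples of some $\vare>1/(4C)$ after every
step of backward induction, then this whole gain is lost.
\qed
\end{example}

\paragraph{Informal description of Algorithm~\ref{alg:main}.}
The algorithm keeps a step profile $f$ and a frontier~$g$.
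It changes $f$ only through the operation $\Raise(x,v)$, which replaces $f(b)$
by $f(b)\vee v$ for all $b\ge x$.
We always have $x>g$, so the part of $f$ up to the frontier is final.
Moreover $f$ stays nondecreasing, with $\chi\le f\le1$.

In each iteration the algorithm tries the \emph{levels} $h=m,\ldots,1$.
At level $h$ it computes an extension with mesh $2^h$ for a block of width
$w=L2^h$.
If the new values are nearly the same as $f(g-w)$, it \emph{accepts} the block.
Each cell of the block then receives the value computed $D$ cells further to
the right, which makes $f$ optimistic.
Otherwise it \emph{rejects} the block, and records the increase that it has
seen at budget $g+4w$, so that the rejection can be charged to growth of~$f$.
If all levels are rejected, it performs one \emph{unit step} of backward
induction.

\begin{algorithm}[t]
\caption{Budget Approximation Algorithm}
\label{alg:main}
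\begin{tabbing}
aaa \= aaa \= aaa \= aaa \= aaa \= aaa \kill
\> {\bf Input:} a game $G$, a target $T$, a budget $B$, errors $\vare,\tau$,
   and one of the two maps $A$.\\
\> {\bf Output:} a nondecreasing step profile $f$.\\[1mm]
\> 0. Let $f=\chi$ and $g=0$.\\
\> 1. {\bf while} $g<B$ {\bf do}\\
\>\> 1.1. {\bf for} $h=m$ {\bf down to} $1$ {\bf do}\\
\>\>\> 1.1.1. Let $\Delta=2^h$ and $w=L\Delta$.\\
\>\>\> 1.1.2. Compute an extension $v^0,\ldots,v^K$ of $f$ at $g$ with mesh $\Delta$.\\
\>\>\> 1.1.3. Let $y=v^0\vee\cdots\vee v^K$.\\
\>\>\> 1.1.4. {\bf if} $A(y)\le f(g-w)$, {\bf then} \quad(accept)\\
\>\>\>\> $\Raise(x_{k-1}+1,\,v^{k+D})$ for $k=1,\ldots,L$;\\
\>\>\>\> let $g=g+w$ and go to step 1.\\
\>\>\> 1.1.5. {\bf else} $\Raise(g+4w,\,y)$. \quad(reject)\\
\>\> 1.2. Compute an extension of $f$ at $g$ with mesh $1$. \quad(unit step)\\
\>\> 1.3. $\Raise(g+1,\,v^1)$, and let $g=g+1$.\\
\> 2. {\bf return} $f$.
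\end{tabbing}
\end{algorithm}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:main} accepts at most $N$ blocks and makes at most $10LR$
unit steps.
\end{lemma}
\begin{proof}
Let $\varphi(y)=\ln(y+\tau)$ for the first choice of $A$, and
$\varphi(y)=-\ln(1+\tau-y)$ for the second.
In both cases $\varphi$ increases on $[0,1]$, by at most $\ln(2/\tau)\le H$ in
total.
If $y,y'\in[0,1]$ and $A(y)>y'$, then
$\varphi(y)-\varphi(y')>\ln(1+\eta)\ge\eta/2$.
For the final profile $f$, let $\Phi(b)=\sum_s\varphi(f_s(b))$.
This function is nondecreasing, and its total increase is at most
$nH=R\eta/2$.

Suppose that a block of width $w$ is rejected at frontier~$g$.
Then $A(y_s)>f_s(g-w)$ for some~$s$.
The entry $f_s(g-w)$ is final, and step~1.1.5 ensures $f_s(g+4w)\ge y_s$.
Hence
\begin{equation}\label{eq:reject}
  \Phi(g+4w)-\Phi(g-w)>\eta/2 .
\end{equation}

If a block of level $h<m$ and width $w$ is accepted at $g$, then a block of
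width $2w$ has just been rejected there.
By~\eqref{eq:reject}, $\Phi$ increases by more than $\eta/2$ on the window
$(g-2w,\,g+8w]$.
The frontiers at which blocks of level $h$ are accepted are at least $w$ apart,
so each integer lies in at most $10$ of these windows.
Thus at most $10R$ blocks of level $h$ are accepted.
A block of level $m$ ends the loop.
The total is at most $10R(m-1)+1\le N$.

A unit step at $g$ follows the rejection of a block of width $2L$, which gives
the window $(g-2L,\,g+8L]$.
Each integer lies in at most $10L$ such windows, so there are at most $10LR$
unit steps.
\qed
\end{proof}

We next construct the barrier for the safety player.
Here the optimistic shift by $D$ cells is all that is needed.

\begin{lemma}\label{lem:upper}
Let $f$ be the output of Algorithm~\ref{alg:main}.
There is an upper $2\zeta$-barrier $u$ such that $u(b)\le f(b)$ for all
$b\le B$.
\end{lemma}
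\begin{proof}
Let $u(b)=\chi(b)$ for $b\le0$.
The barrier conditions hold there, because $\Psi u_s(0)=0$ for $s\notin T$.
We define $u$ further as the frontier advances, keeping $u\le f$.

For a unit step at $g$, let $u(g+1)=v^1\le f(g+1)$.
For $s\notin T$ we have
$\Psi u_s(g+1)\le\Psi f_s(g+1)=q^1_s\le v^1_s+\zeta$ by~(E1).
For $s\in T$ we have $u_s(g+1)=1$.

For a block accepted at $g$, and for $g<b\le g+w$, let
\[
  u_s(b)=\min_{0\le i\le K}\Bigl[v^i_s+\bigl(E^+_i(b)-\zeta\bigr)^+\Bigr].
\]
If $x_{k-1}<b\le x_k$, then the penalty vanishes for $i=k+D$ by
Lemma~\ref{lem:pen}(1).
So $u(b)\le v^{k+D}\le f(b)$.
For $s\in T$ we again have $u_s(b)=1$.

Let $s\notin T$, and let $i$ attain the minimum.
If $b\ge x_i$, then $E^+_i(b)\ge1$, so
$u_s(b)\ge1-\zeta\ge\Psi u_s(b)-\zeta$, because $u\le f\le1$.
Assume therefore that $b<x_i$, which implies $i\ge1$.
For a state $t$, write $c=c(s,t)$ and $z=x_i-c$.
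We claim that
\begin{equation}\label{eq:upper}
  u_t(b-c)\le\hat v_t(z)+E^+_i(b).
\end{equation}
There are three cases.
\begin{enumerate}
\item If $z\le g$, then $b-c<z$, and
$u_t(b-c)\le f_t(b-c)\le f_t(z)=\hat v_t(z)$.
\item If $z>g$ and $b-c\le g$, then $u_t(b-c)\le f_t(g)\le\hat v_t(z)$.
\item Otherwise $b-c$ lies in the block, and
$z=(1-\lambda)x_k+\lambda x_{k-1}$ with $1\le k\le i$.
By definition, $u_t(b-c)\le v^j_t+E^+_j(b-c)$ for $j=k$ and for $j=k-1$.
Averaging with weights $1-\lambda$ and $\lambda$, and applying
Lemma~\ref{lem:pen}(2), gives~\eqref{eq:upper}.
\end{enumerate}
From \eqref{eq:upper}, \eqref{eq:affine}, and (E1) we obtain
\[
  \Psi u_s(b)\le q^i_s+E^+_i(b)\le v^i_s+\zeta+E^+_i(b)\le u_s(b)+2\zeta .
\]
This completes the construction.
\qed
\end{proof}

For the reachability player we proceed in two steps.
The first shows that a lower barrier can follow one extension, at the price of
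a horizontal shift of $D$ cells.

\begin{lemma}\label{lem:step}
Let $v^0,\ldots,v^K$ be an extension of $f$ at $g$ with mesh~$\Delta$.
Let $\ell\ge\chi$ be a nondecreasing lower $4\zeta$-barrier, and let $\rho\ge0$
and $0\le r\le m$ be integers such that
\[
  \ell(b+\rho)\ge A^r(f(b))\qquad\text{for all }b\le g .
\]
Then the following assertions hold.
\begin{enumerate}
\item The profile
\[
  \ell'_s(b)=\max\Bigl\{\ell_s(b),\ \max_{0\le i\le K}
  \bigl[A^r(v^i_s)-2\bigl(E^-_i(b-\rho)-\zeta\bigr)^+\bigr]\Bigr\}
\]
is a nondecreasing lower $4\zeta$-barrier, and
$\ell'(x_i+D\Delta+\rho)\ge A^r(v^i)$ for all~$i$.
\item If $\Delta=1$, then the profile that equals $\ell(b)\vee A^r(v^1)$ for
$b\ge g+1+\rho$, and $\ell(b)$ for smaller $b$, is a nondecreasing lower
$4\zeta$-barrier.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the two parts in turn.

1. Each $E^-_i$ is decreasing, so $\ell'$ is nondecreasing.
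The stated inequality follows from Lemma~\ref{lem:pen}(1).
At pairs where $\ell'$ equals $\ell$, the barrier conditions are inherited,
since $\ell'\ge\ell$.

Consider a pair with $\ell'_s(b)>\ell_s(b)\ge0$, and let $i$ attain the
maximum.
If $E^-_i(b-\rho)\ge1$, the $i$-th term is at most $1-2(1-\zeta)\le0$, which is
impossible.
Hence $b-\rho>x_i\ge g$.
It follows that
\[
  A^r(v^i_s)\ge\ell'_s(b)>\ell_s(b)\ge\ell_s(g+\rho)\ge A^r(f_s(g)),
\]
so $v^i_s>f_s(g)$.
Therefore $i\ge1$ and $s\notin T$, the pair $(s,b)$ is live, and (E2) gives
$v^i_s\le q^i_s+\zeta$.

For a state $t$, write $c=c(s,t)$ and $z=x_i-c$.
If $z\le g$, then
\[
  \ell'_t(b-c)\ge\ell_t(z+\rho)\ge A^r(f_t(z))=A^r(\hat v_t(z)).
\]
Otherwise $z=(1-\lambda)x_k+\lambda x_{k-1}$ with $1\le k\le i$.
We have $\ell'_t(b-c)\ge A^r(v^j_t)-2E^-_j(b-\rho-c)$ for $j=k$ and for
$j=k-1$.
We average these inequalities, using Lemma~\ref{lem:pen}(2) and the fact that
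$A^r$ is affine.
In both cases we obtain
\[
  \ell'_t(b-c)\ge A^r(\hat v_t(z))-2E^-_i(b-\rho).
\]
By~\eqref{eq:affine}, and because the slope of $A^r$ is at most~$2$,
\[
  \Psi\ell'_s(b)\ge A^r(q^i_s)-2E^-_i(b-\rho)
  \ge A^r(v^i_s)-2\zeta-2E^-_i(b-\rho)\ge\ell'_s(b)-4\zeta .
\]

2. The new profile is clearly nondecreasing.
Suppose that it exceeds $\ell$ at $(s,b)$.
Then $b\ge g+1+\rho$, and as above $v^1_s>f_s(g)$, the pair is live, and
$v^1_s\le q^1_s+\zeta$.
For every $c\ge1$ we have
$\ell(b-c)\ge\ell(g+1-c+\rho)\ge A^r(f(g+1-c))$.
Hence $\Psi\ell_s(b)\ge A^r(q^1_s)\ge A^r(v^1_s)-2\zeta$, as required.
\qed
\end{proof}

The second step removes the horizontal shifts.
We maintain $m+1$ inequalities at once.
The one with index $h$ describes a situation in which player~1 holds a reserve
for all blocks of level at most $h$, and may still have to pay for each of the
$m-h$ higher levels.

\begin{lemma}\label{lem:lower}
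Let $f$ be the output of Algorithm~\ref{alg:main}.
There is a lower $4\zeta$-barrier $\ell$ such that $\ell(b)\ge A^m(f(b))$ for
all~$b$.
\end{lemma}
\begin{proof}
At any moment of the run, let $j$ be the number of blocks accepted so far.
Put $\rho_0=0$, and $\rho_h=3Dj\,2^h$ for $1\le h\le m$.
By Lemma~\ref{lem:count} we have $j\le N$, and so
\begin{equation}\label{eq:rho}
  \rho_h\le L\,2^h .
\end{equation}
We maintain a nondecreasing lower $4\zeta$-barrier $\ell\ge\chi$ such that the
current profile $f$ satisfies
\begin{equation}\label{eq:inv}
  \ell(b+\rho_h)\ge A^{m-h}(f(b))
  \qquad\text{for all }b\in\ZZ\text{ and }0\le h\le m .
\end{equation}
The lemma is the case $h=0$ at the end of the run.
Initially we take $\ell=\chi$.
Both $\ell$ and the numbers $\rho_h$ only increase, so it suffices to check
\eqref{eq:inv} for the vectors that are newly inserted into~$f$.

For a unit step, we apply Lemma~\ref{lem:step}(2) with $\rho=\rho_h$ and
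$r=m-h$, for each $h=0,\ldots,m$ in turn.
This restores~\eqref{eq:inv}.

Now consider a trial at level $p$, with $\Delta=2^p$ and $w=L\Delta$.
We apply Lemma~\ref{lem:step}(1) with $\rho=\rho_h$ and $r=m-h$, for each
$h\ge p$ in turn.
Afterwards
\begin{equation}\label{eq:trial}
  \ell(x_i+D\Delta+\rho_h)\ge A^{m-h}(v^i)
  \qquad\text{for all }0\le i\le K\text{ and }h\ge p .
\end{equation}
We distinguish the two outcomes.
\begin{enumerate}
\item \emph{The block is rejected.}
Then $y=v^0\vee\cdots\vee v^K$ is inserted at the budgets $b\ge g+4w$.
We have $x_i+D\Delta\le g+3w$ for all $i$, so for $h\ge p$ the claim follows
from~\eqref{eq:trial}.
For $h<p$, inequality~\eqref{eq:rho} gives $b\ge x_i+D\Delta+\rho_p$.
Hence $\ell(b+\rho_h)\ge A^{m-p}(v^i)\ge A^{m-h}(v^i)$ for all~$i$.

\item \emph{The block is accepted.}
Then $v^{k+D}$ is inserted at the budgets $b>x_{k-1}$.
The number $j$ grows by one; let $\rho'_h$ be the new shifts.
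For $h\ge p$ we have
\[
  b+\rho'_h\ge x_{k-1}+3D\Delta+\rho_h\ge x_{k+D}+D\Delta+\rho_h,
\]
and the claim follows from~\eqref{eq:trial}.
For $h<p$ we use the acceptance test.
By~\eqref{eq:rho} we have $b>g\ge g-w+\rho_p$.
So inequality~\eqref{eq:inv} for the index $p$, before the update, gives
\[
  \ell(b+\rho'_h)\ge A^{m-p}(f(g-w))\ge A^{m-p+1}(y)\ge A^{m-h}(v^{k+D}).
\]
\end{enumerate}
In both cases \eqref{eq:inv} is preserved.
\qed
\end{proof}

Combining the lemmas gives our main result.

\begin{theorem}[Approximation]\label{thm:main}
Let $G$ be a concurrent game with positive costs, $T$ a target set, $B\ge1$ a
budget, and $\vare,\tau\in(0,1]$.
In time polynomial in $|G|$, $\log B$, $1/\vare$, and $\log(1/\tau)$, one can
compute step profiles $V^-$ and $V^+$ with the following properties, for all
$s\in S$ and $0\le b\le B$.
\begin{enumerate}
\item $V^-_s(b)\le V_s(b)\le V^+_s(b)$.
\item $V^+_s(b)-V^-_s(b)\le\vare\cdot\min\{V_s(b),\,1-V_s(b)\}+\tau$.
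\item Player~1 has a strategy that makes the probability of $\Reach(T,b)$ from
$s$ at least $V^-_s(b)$, and player~2 has a strategy that makes it at most
$V^+_s(b)$.
Both strategies are budget-based, and each of their selectors can be computed
within the same time bound.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider one run of Algorithm~\ref{alg:main}, with output $f$ and with the
barriers $u$ and $\ell$ of Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
Let
\[
  f^-=A^m(f)-\tfrac{3}{16}\tau,\qquad f^+=f+\tfrac18\tau .
\]
Since $\zeta(B+1)\le\tau/32$, Lemma~\ref{lem:barrier} yields strategies that
guarantee $f^-$ and $f^+$.
In particular, $f^-\le V\le f^+$ at the budgets $0,\ldots,B$.
For the first choice of $A$ we have
\[
  f-A^m(f)=\bigl((1+\eta)^m-1\bigr)\bigl(A^m(f)+\tau\bigr)
  \le\tfrac\vare2\bigl(V+\tfrac{19}{16}\tau\bigr).
\]
For the second choice we have
\[
  f-A^m(f)=\bigl((1+\eta)^m-1\bigr)\bigl(1+\tau-f\bigr)
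  \le\tfrac\vare2\bigl(1-V+\tfrac98\tau\bigr).
\]
Thus $f^+-f^-$ is at most $\vare V+\tau$ in the first run, and at most
$\vare(1-V)+\tau$ in the second.
Let $V^-$ be the maximum of the two profiles $f^-$, and $V^+$ the minimum of
the two profiles $f^+$.
This gives assertions~1 and~2.
The strategies of assertion~3 are obtained from the maximum of the two lower
barriers and the minimum of the two upper barriers.

By Lemma~\ref{lem:count}, a run has at most $N+10LR$ iterations.
Each computes at most $m+1$ extensions and performs at most $L+m$ raise
operations.
All entries of $f$ are multiples of $\zeta/4$, and all breakpoints have
polynomially many bits.
So Lemma~\ref{lem:ext} applies, and the running time is polynomial.

Finally, each entry of $u$ or $\ell$ is a minimum or maximum of polynomially
many explicit terms.
A term with $E^\sigma_i\ge2$ is irrelevant, and the penalty of a term with
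exponent below $-H$ is zero.
The remaining exponentials have small arguments.
Hence the barriers can be evaluated within $\zeta$ in polynomial time, and the
selectors of Lemma~\ref{lem:barrier} are found by linear programming.
\qed
\end{proof}

\noindent{\bf Complexity.}
The algorithm solves $(n/\vare)^5\cdot H^{O(1)}$ fixed-point problems in
dimension~$n$; we have not tried to optimize this bound.
Each is a discounted game in which player~1 may also stop and collect
$f_s(g)$.
For MDPs, Theorem~\ref{thm:contr} is not needed.
If player~1 controls the MDP, the problem is a linear program.
If player~2 controls it, we run strategy improvement for the decision to stop,
starting with stopping everywhere.
The values only increase, so a state never returns to stopping, and at most
$n+1$ linear programs are solved.

\section{Consequences and Lower Bounds}\label{sec:cons}

We first derive approximation schemes for several standard problems.
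We then show, using turn-based games, that Theorem~\ref{thm:main} cannot be
improved in kind.

\medskip\noindent{\bf Relative error.}
For the reachability player, the additive term $\tau$ can be dropped.

\begin{corollary}\label{cor:rel}
A number between $(1-\vare)V_s(B)$ and $V_s(B)$ can be computed in time
polynomial in $|G|$, $\log B$, and $1/\vare$.
\end{corollary}
\begin{proof}
Let $\mu$ be the least positive transition probability divided by $|M|$.
We show that every positive value is at least $\mu^n$.
Let $d(s)$ be the least budget with $V_s(d(s))>0$, if there is one.
For $s\in T$ this value is~$1$.
For $s\notin T$, against each move of player~2 some move of player~1 has a
successor $t$ with $d(t)\le d(s)-c(s,t)<d(s)$.
The uniform selector therefore shows that
$V_s(d(s))\ge\mu\cdot\min\{V_t(d(t))\mid d(t)<d(s)\}$.
The claim follows by induction on the rank of $d(s)$ and by monotonicity.
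Now apply Theorem~\ref{thm:main} with the errors $\vare/2$ and $\vare\mu^n/2$,
and return $\max\{0,V^-_s(B)\}$.
\qed
\end{proof}

\noindent{\bf Finite-horizon games.}
Suppose that, instead of costs and a target, the game has rational rewards
$r(s,a_1,a_2)\in[0,1]$.
Let $W_s(h)$ be the value of the total reward in $h$ rounds.
So $W(0)=0$, and $W_s(h+1)$ is the value of the matrix game with entries
$r(s,a_1,a_2)+\sum_t\delta(s,a_1,a_2)(t)\,W_t(h)$.

\begin{corollary}\label{cor:horizon}
The value $W_s(B)$ of a finite-horizon stochastic game with nonnegative rewards
can be approximated with relative error $\vare$ in time polynomial in the size
of the game, $\log B$, and $1/\vare$.
\end{corollary}
\begin{proof}
Scale the rewards into $[0,1]$, and let $0<\kappa\le1$.
Add an absorbing target state and give all transitions cost~$1$.
In each round, move to the target with probability $\kappa\,r(s,a_1,a_2)$, and
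otherwise follow~$\delta$.
By monotonicity of the value of a matrix game and induction on $h$,
\begin{equation}\label{eq:reward}
  (1-\kappa)^h\,\kappa W_s(h)\le V_s(h)\le\kappa W_s(h).
\end{equation}
Take $\kappa=\vare/(2B)$, and apply Corollary~\ref{cor:rel} with error
$\vare/2$.
\qed
\end{proof}

\noindent{\bf Continuous time.}
Let the states of $T$ be absorbing, and let $\Pre(x)=(\Pre_s(x))_{s\in S}$.
In a uniformized continuous-time game with rate $\Lambda$, the value of
reaching $T$ within time $t$ is the solution $x(t)$ of
$x'=\Lambda(\Pre(x)-x)$ with $x(0)=\chi(0)$; see~\cite{FRSZ16} for the
turn-based case.

\begin{corollary}
For rationals $\Lambda$ and $t$ given in binary, $x(t)$ can be approximated
within $\vare$ in time polynomial in the size of the input and in $1/\vare$.
\end{corollary}
\begin{proof}
Rescale time so that the rate is $1$ and the time bound is $\Lambda t$.
Then $\|x'\|\le1$, and $x'$ is $2$-Lipschitz.
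The Euler step $y\mapsto(1-1/J)y+\Pre(y)/J$ is nonexpansive and has local
error at most $1/J^2$.
So after $\lfloor J\Lambda t\rfloor$ steps it is within $(\Lambda t+1)/J$ of
the solution.
Its iterates are the values of the unit-cost game that, in each round, stays
put with probability $1-1/J$.
Take $J=\lceil2(\Lambda t+1)/\vare\rceil$, which has polynomially many bits,
and apply Theorem~\ref{thm:main}.
\qed
\end{proof}

\noindent{\bf Zero costs.}
In turn-based games, and in particular in MDPs, costs need not be positive.

\begin{corollary}
Assertions 1 and 2 of Theorem~\ref{thm:main} hold for nonnegative costs if the
game is turn-based, or if no cycle of possible transitions outside $T$ has
cost zero.
\end{corollary}
\begin{proof}
For an integer $J\ge1$, replace each cost $c$ by $Jc+1$ and each budget $b$ by
$Jb+J-1$.
A play that is winning in the new game is winning in the old one.
Conversely, a play that wins the old game in fewer than $J$ rounds wins the
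new one.
If there is no cycle of cost zero, a winning play needs at most $n(B+1)$
rounds, so $J=n(B+1)+1$ preserves the values.

In a turn-based game, fix a pure memoryless optimal strategy of player~1 in the
finite game on pairs $(s,b)$~\cite{Con92}.
Call a pair \emph{decided} if it is not live or has value~$0$, and let $p$ be
the least positive transition probability.
From an undecided pair, whatever player~2 does, with probability at least
$p^n$ the play reaches a decided pair or pays a positive cost within $n$
rounds.
Indeed, otherwise there would be a set of undecided pairs in which player~2 can
stay forever, contradicting optimality.
So the expected number of rounds until a decided pair is reached is at most
$n(B+1)/p^n$.
Take $J=\lceil3n(B+1)/(p^n\tau)\rceil+1$.
Then the play is undecided after $J-1$ rounds with probability at most
$\tau/3$.
The value is a submartingale along the play, so the new values are below the
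old ones by at most $\tau/3$.
Apply Theorem~\ref{thm:main} to the new game with additive error $\tau/3$, and
add $\tau/3$ to the upper bound.
\qed
\end{proof}

\noindent{\bf Lower bounds.}
For discounted games, Theorem~\ref{thm:contr} gives a running time polynomial
in the number of digits of precision.
With a budget this is impossible, since $\mathrm{P}\ne\mathrm{EXPTIME}$.

\begin{theorem}[Limits of approximation]\label{thm:hard}
Consider the problem of computing $V_s(B)$ within an additive error that is
given in binary.
\begin{enumerate}
\item The problem can be solved in exponential time, and it is EXPTIME-hard for
turn-based games.
\item With unit costs, it can be solved in polynomial space, and it is
PSPACE-hard for turn-based games.
\item With two cost functions and two budgets, it is NP-hard to distinguish
value $0$ from value $1$, even with one player and deterministic transitions.
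\end{enumerate}
\end{theorem}
\begin{proof}
For the upper bounds, run backward induction and round after each step.
The rounding errors add up over at most $B+1$ steps, so polynomially many bits
suffice.
With unit costs only one vector needs to be stored.
We turn to the lower bounds.

1. A \emph{countdown game} is given by a finite set of transitions $(q,d,q')$
with positive integers $d$ in binary, an initial vertex, and a number~$B$.
At a vertex $q$, player~1 chooses a duration $d$ that occurs on a transition
from $q$, and player~2 chooses such a transition $(q,d,q')$.
Player~1 wins if the sum of the durations chosen is at some point exactly~$B$.
Deciding the winner is EXPTIME-complete~\cite{JSL08}.

Delete the transitions with $d>B$, and let $\kappa=1/B^2$.
At state $q$, player~1 moves to a state $(q,d)$ at cost~$1$, or to a losing
sink if there is no such state.
At $(q,d)$, player~2 chooses~$q'$.
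At cost $2d-1$, the play then moves to the target with probability $\kappa d$,
and to $q'$ otherwise.
The budget is $2B$.
If player~1 wins the countdown game, the value is at least
$1-e^{-\kappa B}\ge\kappa(B-\frac12)$.
Otherwise player~2 can ensure that the durations completed within the budget
sum to at most $B-1$, and the value is at most $\kappa(B-1)$.
An error of $\kappa/5$ separates the two cases.

2. Consider a network of AND and OR gates, with cycles allowed, in which all
gates are updated synchronously from an initial assignment $x(0)$.
Given $B$ in binary, it is PSPACE-hard to compute a bit $x_s(B)$.
To see this, take a layered circuit for the step function of a
polynomial-space machine, make it monotone by representing each bit together
with its negation, and identify its outputs with its inputs.

Let the gates be states, owned by player~1 for OR and by player~2 for AND.
At $s$ the owner moves to an input $t$ of $s$, with reward
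$(2+x_t(0)-x_s(0))/3$.
By induction, $W_s(h)=(2h+x_s(h)-x_s(0))/3$.
Apply the reduction of Corollary~\ref{cor:horizon} with $\kappa=1/(10B^2)$; it
keeps the game turn-based.
By~\eqref{eq:reward}, $V_s(B)$ lies between $\kappa W_s(B)-\kappa/10$ and
$\kappa W_s(B)$.
The two possible values of $\kappa W_s(B)$ differ by $\kappa/3$, so an error of
$\kappa/10$ reveals $x_s(B)$.

3. Given positive integers $a_1,\ldots,a_k$ with sum $2Z$, let player~1 choose
in round $i$ between the cost vectors $(a_i+1,1)$ and $(1,a_i+1)$.
The target is reached after round $k$, and both budgets are $Z+k$.
The value is $1$ if the numbers can be split into two parts with equal sums,
and $0$ otherwise.
\qed
\end{proof}

\end{document}
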